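\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{The}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exe}[Lem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RA}{\mathcal{R}(A)}
\newcommand{\RAp}{\mathcal{R}^{+}(A^{+})}
\newcommand{\RAn}{\mathcal{R}^{\nu}(A)}
\newcommand{\RApn}{\mathcal{R}^{+\nu}(A^{+})}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\QZ}{QZ}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}

\title{Ribbon groupoids of arbitrary Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

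\begin{abstract}
Godelle proved that the ribbon groupoid of a Garside group with a $\nu$-structure is a Garside groupoid. We determine what happens without this hypothesis. The ribbon groupoid and the reduced ribbon groupoid are always equivalent to Garside groupoids, and the normalizer of a parabolic subgroup is always the semi-direct product of this subgroup and a weak Garside group. In finite type we characterize the categories of reduced positive ribbons, and every weak Garside group of finite type occurs. We then construct a Garside group whose ribbon groupoid is isomorphic to no Garside groupoid. To this end we show that finitely generated virtually abelian Garside groups are of $I$-type. This also answers a question of Bessis on centralizers of periodic elements.
\end{abstract}

\maketitle

\section{Introduction}

Garside groups were defined by Dehornoy and Paris~\cite{DeP} as groups of fractions of monoids whose divisibility behaves like that of positive braids. They include the Artin-Tits groups of spherical type. If categories are allowed in place of monoids, one obtains Garside groupoids. Their vertex groups are the \emph{weak Garside groups} of Bessis~\cite{Bes}.

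In an Artin-Tits group of spherical type, conjugation between standard parabolic subgroups is governed by \emph{ribbons}, the elements that conjugate one parabolic submonoid onto another \cite{Par,God0}. Godelle defined parabolic submonoids $A_X^+$ and subgroups $A_X$ for any Garside group~$A$ in~\cite{God1}. In~\cite{God2} he studied the groupoid~$\RA$ of ribbons and the category~$\RAp$ of positive ribbons. His main theorem says that $\RAp$ is a Garside category with groupoid~$\RA$, provided that $A$ has a \emph{$\nu$-structure}. Under the same hypothesis he splits off a subgroupoid~$\RAn$, now called the reduced ribbon groupoid~\cite{GHLY}, and describes the normalizers of the~$A_X$. Later work on ribbons also places conditions on the monoid. Digne and Michel \cite{DM1,DM2} use a setting modelled on Artin-Tits monoids and dual braid monoids, with assumptions on the lcm's of sets of atoms (see also \cite[Ch.~VIII]{DDGKM}). Gonz\'alez-Meneses and Marin~\cite{GMM} use LCM-Garside structures. Our aim is to find out what is true when nothing is assumed.

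As in~\cite{God2}, Garside structures may have infinitely many simple elements; those with finitely many are of \emph{finite type}. A positive ribbon with source~$A_X^+$ is \emph{reduced} if it has no non-trivial left-divisor in~$A_X^+$. We write $\Phi$ for the Garside automorphism of a Garside category~$\cC$, $\cG(\cC)$ for its groupoid of fractions, and $\cC|_O$ for the full subcategory on a set~$O$ of objects.

\begin{The}\label{ThA}
Let $A$ be any Garside group. The reduced positive ribbons form a category~$\RApn$; let $\RAn$ be the subgroupoid of~$\RA$ that they generate.\\
(i) Every $g\in A$ such that $g^{-1}A_Xg=A_Y$ is in a unique way a product $ht$, with $h$ in~$A_X$ and $t$ a morphism of~$\RAn$ from $A_X$ to~$A_Y$.\\
(ii) Each connected component of~$\RAp$, and each one of~$\RApn$, is isomorphic to~$\cC|_O$ for a connected Garside category~$\cC$ and a non-empty set of objects $O=\Phi(O)$. The corresponding component of~$\RA$, or of~$\RAn$, is~$\cG(\cC)|_O$. In particular, $\RA$ and $\RAn$ are equivalent to Garside groupoids.\\
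(iii) The normalizer $N_A(A_X)$ and the quotient $N_A(A_X)/A_X$ are weak Garside groups.\\
If $A$ is of finite type, so are the Garside structures in (ii) and~(iii).
\end{The}

In finite type this description of~$\RApn$ is exact, since every pair $(\cC,O)$ occurs.

\begin{The}\label{ThB}
Let $\cC$ be a connected Garside category of finite type, let $O=\Phi(O)$ be a non-empty set of objects, and let $d\geq1$. There is a Garside monoid~$A^+$ of finite type with parabolic submonoids $A_x^+\cong\NN^d$, $x\in O$, which are the objects of one connected component of~$\RA$. The corresponding components of $\RApn$, $\RAp$ and $\RA$ are isomorphic to
$$\cC|_O,\qquad \NN^d\times\cC|_O\qquad\text{and}\qquad\ZZ^d\times\cG(\cC)|_O,$$
and $N_A(A_x)/A_x$ is isomorphic to the vertex group of~$\cG(\cC)$ at~$x$. If $\cC$ is homogeneous and $d=2$, then $A^+$ is homogeneous.
\end{The}

So the groups $N_A(A_X)/A_X$, with $A$ of finite type, are precisely the weak Garside groups of finite type. Theorem~\ref{ThB} also gives a monoid with eight atoms for which $\RAp$ is not a Garside category (Example~\ref{Exeight}). One might still hope that $\RA$ is always a Garside groupoid for some other choice of positive morphisms. This is false as well: the word ``equivalent'' in Theorem~\ref{ThA} cannot be replaced by ``isomorphic''.

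\begin{The}\label{ThC}
There is a homogeneous Garside monoid~$A^+$ of finite type such that neither $\RA$ nor $\RAn$ is isomorphic to the groupoid of fractions of a Garside category, of finite type or not.
\end{The}

To prove this we must exclude all Garside structures on a given group. A group is of \emph{$I$-type} if it is isomorphic to a subgroup of $\ZZ^n\rtimes\mathfrak{S}_n$ acting simply transitively on~$\ZZ^n$ (see~\cite{CJR}). Such groups are virtually abelian~\cite{GIV}, solvable~\cite{ESS} and Garside~\cite{Cho}. We prove a converse.

\begin{The}\label{ThD}
Let $A$ be a finitely generated virtually abelian group. For every Garside structure on~$A$, the left-divisibility lattice of~$A$ is isomorphic to some~$\ZZ^n$. If such a structure exists, then $A$ is of $I$-type, and hence solvable.
\end{The}

It follows that some weak Garside groups are not Garside groups. Bessis expected this and proposed an illustrative example in~\cite{Bes}; we know of no earlier proof that rules out every Garside structure. It also follows that the centralizer of a periodic element in a Garside group need not be a Garside group (Corollary~\ref{CorBessis}), which answers \cite[Question~5]{Bes}.

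Section~2 recalls Garside groupoids and their description by lattices. Section~3 deals with ribbons and contains the proof of Theorem~\ref{ThA}. In Section~4 we turn Garside categories into Garside monoids and prove Theorem~\ref{ThB}. Theorems~\ref{ThD} and~\ref{ThC} are proved in Section~5.

\section{Garside groupoids}

\subsection{Garside categories}
Categories are small, and morphisms are composed from left to right. We write $\src(h)$ and $\tgt(h)$ for the source and the target of~$h$, and $\cC_{x\to\cdot}$, $\cC_{\cdot\to x}$ for the sets of morphisms with source, respectively target,~$x$. We put $h^g=g^{-1}hg$. We use the definition of~\cite{God2}, and refer to \cite{Bes,DDGKM} for its elementary consequences.

\begin{Def}[Garside category]
A \emph{Garside category} is a cancellative category~$\cC$, with an automorphism~$\Phi$ and a natural transformation~$\Delta$ from the identity to~$\Phi$, such that:
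\begin{itemize}
\item $\cC$ is noetherian: a sequence of morphisms, each a factor of the previous one, is eventually constant;
\item each $\cC_{x\to\cdot}$ is a lattice for left-divisibility, and each $\cC_{\cdot\to x}$ is a lattice for right-divisibility;
\item each atom is \emph{simple}, that is, left-divides some~$\Delta(x)$.
\end{itemize}
It is of \emph{finite type} if it has finitely many simple morphisms. It is \emph{homogeneous} if it has an additive length function equal to~$1$ on all atoms.
\end{Def}

A Garside category embeds in its groupoid of fractions~$\cG(\cC)$, which is called a \emph{Garside groupoid}. With one object we get Garside monoids and Garside groups. For $f,g$ in~$\cG(\cC)$ with the same source, $f\leq g$ means that $f^{-1}g$ lies in~$\cC$. The symbols $\wedge$ and $\vee$ refer to this order. By noetherianity, two morphisms of~$\cC$ that are factors of each other are equal.

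\subsection{Garside lattices}
We shall build Garside categories as quotients of lattices. This dictionary is essentially that of Haettel and Huang~\cite{HH}; we give the version that we need.

\begin{Def}[Garside lattice]
A \emph{Garside lattice} is a non-empty lattice~$L$ with an automorphism~$\theta$ such that:
\begin{itemize}
\item every monotone sequence contained in an interval is eventually constant;
\item for all $x,y$ in~$L$ one has $x\leq\theta x$, and $y\leq\theta^nx$ for large~$n$.
\end{itemize}
A \emph{symmetry group} is a group~$\Gamma$ acting freely on~$L$ by automorphisms that commute with~$\theta$. The category $\Gamma\backslash L$ has as objects the orbits of points, and as morphisms the orbits of pairs $(x,y)$ with $x\leq y$. Composition is given by $(x,y)(y,z)=(x,z)$.
\end{Def}

We call the first condition the \emph{chain condition}. It implies that a non-empty subset with a lower bound has a meet, which is the meet of finitely many of its elements. The same holds for joins.

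\begin{Lem}\label{Lemlattice}
The category $\Gamma\backslash L$ is a connected Garside category, with $\Delta$ given by the pairs $(x,\theta x)$. Its groupoid of fractions consists of the orbits of all pairs, and has vertex groups isomorphic to~$\Gamma$. It is of finite type if and only if there are finitely many orbits and all $[x,\theta x]$ are finite; all intervals are then finite. Every connected Garside category is of the form~$\Gamma\backslash L$.
\end{Lem}

\begin{proof}
Since the action is free, the morphisms with source~$\Gamma x$ correspond bijectively to the points above~$x$, and those with target~$\Gamma x$ to the points below~$x$. This gives cancellativity and the lattice conditions. The functor~$\Phi$ is induced by~$\theta$. A sequence of successive factors lifts to a sequence of nested intervals, so the category is noetherian. If $x\leq y\leq\theta^nx$, the points $x_i=y\wedge\theta^ix$ satisfy $x_0=x$, $x_n=y$ and $x_i\leq x_{i+1}\leq\theta x_i$. Thus
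\begin{equation}\label{eqsimples}
\text{a left-divisor of $\Delta^n$ is a product of $n$ simple morphisms.}
\end{equation}
Hence atoms are simple, and the assertions on finiteness follow. Any pair $(x,y)$ is a fraction $(x,z)(y,z)^{-1}$ with $z=x\vee y$, which identifies the groupoid of fractions.

Conversely, let $\cC$ be a connected Garside category and $x$ an object. Take $L=\cG(\cC)_{x\to\cdot}$, let $\theta$ be right multiplication by~$\Delta$, and let the vertex group at~$x$ act on the left. Every morphism of~$\cC$ divides a power of~$\Delta$. So a power of~$\theta$ moves any finite subset of~$L$ into the lattice~$\cC_{x\to\cdot}$, and the axioms for $(L,\theta)$ follow from those for~$\cC$.
\end{proof}

\subsection{Parabolic submonoids}
Let $(A^+,\Delta)$ be a Garside monoid with group~$A$. The parabolic submonoids of \cite{God1,God2} are the submonoids that are closed under factors and under left and right lcm's. Such a submonoid is denoted by~$A_X^+$, where $X$ is its set of atoms. Among its simple elements there is a greatest one for left-divisibility and a greatest one for right-divisibility. These are factors of each other, so they are the same element~$\Delta_X$. The pair $(A_X^+,\Delta_X)$ is a Garside monoid, whose group of fractions is the subgroup~$A_X$ generated by~$X$. The automorphism $\Phi:g\mapsto g^\Delta$ permutes the parabolic submonoids, and $\Phi(\Delta_X)=\Delta_{\Phi(X)}$.

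Every $g\in A^+$ has a greatest left-divisor $\alpha_X(g)$ in~$A_X^+$. The map $\alpha_X$ preserves the order, and
\begin{equation}\label{eqhead}
\alpha_X(pg)=p\,\alpha_X(g)\quad(p\in A_X^+),\qquad \alpha_X(\Delta^n)=\Delta_X^n\quad(n\geq0).
\end{equation}
The first equality holds because $A_X^+$ is closed under factors. The second follows from~\eqref{eqsimples}, since in a Garside monoid a product of $n$ simple elements divides the $n$-th power of the Garside element.

We use one result of~\cite{God2}, which needs no $\nu$-structure and is due to Picantin~\cite{Pic} in finite type: \emph{the quasi-centralizer $\QZ(A_X)=\{h\in A_X\mid (A_X^+)^h=A_X^+\}$ is commutative} \cite[Theorem~1.2]{God2}. It contains~$\Delta_X$.

\section{The ribbon groupoid}

In this section $(A^+,\Delta)$ is an arbitrary Garside monoid. A \emph{ribbon from $X$ to~$Y$} is an element $g\in A$ with $(A_X^+)^g=A_Y^+$. The ribbons are the morphisms of~$\RA$, and those lying in~$A^+$ are the morphisms of~$\RAp$.

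\subsection{Reduced ribbons}
We first observe that
\begin{equation}\label{eqcoset}
A_Xr\cap A^+=A_X^+r\qquad\text{whenever $r\in A^+$ and $\alpha_X(r)=1$.}
\end{equation}
Indeed, let $h=p^{-1}p'$ with $p,p'\in A_X^+$, and assume that $hr\in A^+$. Applying $\alpha_X$ to $p(hr)=p'r$ gives $h=\alpha_X(hr)$.

The first assertion of the next lemma is close to the final argument of~\cite{God2}.

\begin{Lem}\label{Lemreduced}
Let $r\in A^+$ satisfy $(A_X)^r=A_Y$ and $\alpha_X(r)=1$. Then $r$ is a ribbon from $X$ to~$Y$, one has $(\Delta_X)^r=\Delta_Y$, and $r\leq\Delta_X^{-n}\Delta^n$ for large~$n$.
\end{Lem}

\begin{proof}
Suppose that $r=r'q$ with $r'\in A^+$ and $q\in A_Y^+$. Then $r'$ lies in $rA_Y=A_Xr$, hence in~$A_X^+r$ by~\eqref{eqcoset}. So $r$ and $r'$ are factors of each other, and $q=1$. The situation is therefore left-right symmetric, and \eqref{eqcoset} and its mirror image give
$$A_X^+r=A_Xr\cap A^+=rA_Y\cap A^+=rA_Y^+.$$

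Let $p\in A_X^+$. We claim that $p\vee r=pr$. The element $pr=rp^r$ is a common multiple of $p$ and~$r$. Hence $p\vee r=rq$ for a left-divisor~$q$ of~$p^r$. Then $q$ lies in~$A_Y^+$, so $p\vee r=p'r$ with $p'\in A_X^+$. Applying $\alpha_X$ to $p\leq p'r\leq pr$ gives $p'=p$, as claimed.

If $r\leq\Delta^n$, the claim gives $\Delta_X^nr=\Delta_X^n\vee r\leq\Delta^n$, which is the last assertion. It also gives $\Delta_Xr=\Delta_X\vee r\leq r\Delta$. Thus $(\Delta_X)^r$ is a simple element of~$A_Y^+$, hence a factor of~$\Delta_Y$. By symmetry $r\Delta_Yr^{-1}$ is a factor of~$\Delta_X$ in~$A_X^+$, so $\Delta_Y$ is a factor of~$(\Delta_X)^r$. The two are therefore equal.
\end{proof}

\subsection{The transverse lattice}
A gcd of ribbons need not be a ribbon, so we work in a larger set. Let $\theta_X$ be the automorphism $g\mapsto\Delta_X^{-1}g\Delta$ of the lattice~$A$, and put
$$L_X=\{g\in A\mid (A_X^+)^g\subseteq A^+\text{ and }(\Delta_X)^g\leq\Delta\}.$$
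The conditions say that $g\leq pg$ for all $p\in A_X^+$, and that $g\leq\theta_Xg$. Each has the form $g\leq\sigma(g)$ for a lattice automorphism~$\sigma$, so $L_X$ is a sublattice of~$A$. This is the usual argument for conjugacy categories; compare \cite[Section~2]{God2} and~\cite{DM1}. The lattice $L_X$ contains~$1$. It is stable under $\theta_X^{\pm1}$ and under right multiplication by~$\Delta^{\pm1}$.

We now isolate the part of~$L_X$ that accounts for reduced ribbons. For $g,h\in L_X$, write $g\sim h$ if $\theta_X^{-n}g\leq h\leq\theta_X^ng$ for large~$n$. Since $g\leq\theta_Xg$ on~$L_X$, this is an equivalence relation, and each class is a sublattice which is a Garside lattice for~$\theta_X$.

\begin{Def}[Transverse lattice]
The \emph{transverse lattice}~$T_X$ is the class of~$1$ in~$L_X$. A ribbon with source~$X$ is \emph{transverse} if it lies in~$T_X$.
\end{Def}

The elements $\theta_X^n(1)=\Delta_X^{-n}\Delta^n$ also play a role in the work of Antol\'{\i}n and Paris~\cite{AP} on the cosets of~$A_X$.

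\begin{Prop}\label{Proptransverse}
(i) A positive ribbon is transverse if and only if it is reduced.\\
(ii) If $(A_X)^g=A_Y$, then $g=ht$ with $h\in A_X$ and $t$ a transverse ribbon from $X$ to~$Y$.\\
(iii) Every ribbon from $X$ to~$Y$ conjugates $\Delta_X$ to~$\Delta_Y$.\\
(iv) A ribbon $g$ from $X$ to~$Y$ is transverse if and only if $gT_Y=T_X$. The transverse ribbons form a subgroupoid of~$\RA$, which is generated by the reduced positive ribbons.\\
(v) The decomposition in (ii) is unique.
\end{Prop}

\begin{proof}
(i) A reduced positive ribbon is transverse by Lemma~\ref{Lemreduced}. Conversely, $\alpha_X(\theta_X^n(1))=1$ for $n\geq 0$ by~\eqref{eqhead}, so $\alpha_X(g)=1$ whenever $1\leq g\leq\theta_X^n(1)$.

(ii) Choose $n\geq0$ with $g\Delta^n\in A^+$, and write $g\Delta^n=pr$ with $p=\alpha_X(g\Delta^n)$. By Lemma~\ref{Lemreduced}, $r$ is a reduced ribbon from $X$ to~$\Phi^n(Y)$. Take $h=p\Delta_X^{-n}$ and $t=\theta_X^{-n}r=\Delta_X^nr\Delta^{-n}$.

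(iii) The element $t$ just constructed conjugates $\Delta_X$ to~$\Delta_Y$, by Lemma~\ref{Lemreduced}. If $g$ is a ribbon, then $h=gt^{-1}$ lies in~$\QZ(A_X)$, so it commutes with~$\Delta_X$.

(iv) By (iii), left multiplication by~$g$ maps $L_Y$ onto~$L_X$, and $g\,\theta_Y(k)=\theta_X(gk)$ for all~$k$. So $gT_Y$ is the class of~$g$ in~$L_X$. This proves the criterion, which in turn shows that transverse ribbons are closed under products and inverses. If $t$ is transverse from $X$ to~$Y$, then $t=\theta_X^n(t)\,\theta_Y^n(1)^{-1}$. For large~$n$, both $\theta_X^n(t)$ and $\theta_Y^n(1)$ are positive transverse ribbons.

(v) By (iv), it is enough to show that a transverse ribbon $h\in A_X$ from $X$ to~$X$ is trivial. For large~$n$ the ribbon $\theta_X^n(h)=h\,\theta_X^n(1)$ is positive, hence reduced. By~\eqref{eqcoset} we get $h\in A_X^+$, and then $h=\alpha_X(h\,\theta_X^n(1))=1$.
\end{proof}

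So $\RAn$ is the groupoid of transverse ribbons, and its positive morphisms form the category~$\RApn$. By Lemma~\ref{Lemreduced}, an atom of~$\RAp$ with source~$X$ either lies in~$A_X^+$ or is reduced. Moreover, the factors in~$\RAp$ of a reduced ribbon are reduced. Hence our notation agrees with that of~\cite{God2} when there is a $\nu$-structure.

\begin{proof}[Proof of Theorem~\ref{ThA}]
Point (i) is contained in Proposition~\ref{Proptransverse}.

(ii) Let $N_X$ be the group of ribbons from $X$ to~$X$. Equip $L_X$ with right multiplication by~$\Delta$. It is then a Garside lattice, and $N_X$, acting on the left, is a symmetry group. Two elements $g,h\in L_X$ lie in the same orbit if and only if $(A_X^+)^g=(A_X^+)^h$. All ribbons with source~$X$ lie in~$L_X$, by Proposition~\ref{Proptransverse}(iii). Their orbits form a set $O=\Phi(O)$ of objects of $\cC=N_X\backslash L_X$. The map $(g,h)\mapsto g^{-1}h$ identifies $\cG(\cC)|_O$ with the component of~$X$ in~$\RA$, and $\cC|_O$ with its positive part. The latter is connected, because $g,h\leq g\Delta^n$ for large~$n$.

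Now let $W_X=N_X\cap T_X$. The group $N_X$ commutes with~$\theta_X$ and permutes the classes of~$\sim$, and $W_X$ is the stabilizer of~$T_X$. So $W_X$ is a symmetry group of $(T_X,\theta_X)$, and two points of~$T_X$ in the same $N_X$-orbit are in the same $W_X$-orbit. Take $\cC=W_X\backslash T_X$, and let $O$ be the set of orbits of transverse ribbons. By Proposition~\ref{Proptransverse}(iv), the same map identifies $\cG(\cC)|_O$ and $\cC|_O$ with the components of~$X$ in $\RAn$ and~$\RApn$.

(iii) By (i) we have $N_A(A_X)=A_X\rtimes W_X$, and $W_X$ is a vertex group of $\cG(W_X\backslash T_X)$. The product $A_X\times T_X$ is a Garside lattice for $(k,t)\mapsto(k\Delta_X,\theta_Xt)$. The formula
$$(hw)\cdot(k,t)=(hwkw^{-1},wt)\qquad(h\in A_X,\ w\in W_X)$$
makes $N_A(A_X)$ a symmetry group of it, with as many orbits as $W_X$ has on~$T_X$.

Finally, assume that $A$ is of finite type, and let $g\in L_X$. For $s\in X$ we have $1\leq s^g\leq(\Delta_X)^g\leq\Delta$, so $(A_X^+)^g$ is generated by simple elements. There are finitely many such submonoids, so all three actions have finitely many orbits. Moreover $\theta_Xg\leq g\Delta$, and $[g,g\Delta]$ is finite. We conclude by Lemma~\ref{Lemlattice}.
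\end{proof}

Most of the axioms of a $\nu$-structure turn out to be unnecessary for the main theorem of~\cite{God2}. Such a structure consists of three axioms for left-divisibility and their three mirror images. The first two imply the following: for every~$X$ and every atom~$s$ of~$A^+$, there is a positive ribbon $\nu_X(s)\neq1$ with source~$X$ that left-divides every positive ribbon with source~$X$ which is left-divisible by~$s$.

\begin{Prop}\label{Propgcd}
Assume that $g\wedge h$ is a ribbon with source~$X$ whenever $g,h$ are positive ribbons with source~$X$. Then $\RAp$ is a Garside category with groupoid~$\RA$. The assumption holds if ribbons $\nu_X(s)$ as above exist.
\end{Prop}

\begin{proof}
The set $K$ of all ribbons with source~$X$ is stable under right multiplication by~$\Delta^{\pm1}$, hence under~$\wedge$. Two elements of~$K$ have a common upper bound in~$K$, namely a power of~$\Delta$. The meet of all such bounds is a finite meet, so it lies in~$K$. Thus $K$ is a Garside lattice, and $N_X\backslash K$ is the component of~$X$ in~$\RAp$.

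For the last assertion, if an atom~$s$ left-divides $g\wedge h$, cancel $\nu_X(s)$ from $g$ and~$h$, and repeat with the two resulting ribbons. The process stops by the chain condition, and it writes $g\wedge h$ as a product of composable ribbons.
\end{proof}

\section{Realization of groupoids}

\subsection{From a Garside category to a Garside monoid}
Garside groups can be amalgamated over their Garside elements (see~\cite{DeP} and the examples of \cite[Section~3]{God2}). We need a similar operation that identifies all the objects of one category.

Let $\cD$ be a connected Garside category of finite type with at least one non-identity morphism, and put $\cG=\cG(\cD)$. In the corresponding lattice one has $x<\theta x$ for all~$x$. So for $h\in\cG$ there is a largest integer $k=\inf h$ with $\Delta^k\leq h$, and a least integer $k=\sup h$ with $h\leq\Delta^k$. One has $\sup h=-\inf h^{-1}$. The morphisms $\Delta^k(x)$, $k\in\ZZ$, are called \emph{$\Delta$-powers}. A simple morphism is \emph{proper} if it is not a $\Delta$-power.

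\begin{Def}[Collapse]
The \emph{collapse} of~$\cD$ is the group~$A$ with generators $[h]$, $h\in\cG$, and relations $[hh']=[h][h']$ for composable $h,h'$ and $[\Delta(x)]=[\Delta(y)]$ for all objects~$x,y$. We denote this last element by~$\Delta$. We denote by~$A^+$ the submonoid generated by the $[h]$ with $h\in\cD$.
\end{Def}

Note that $[h]\Delta=\Delta[\Phi h]$. Call a sequence $(h_1,\dots,h_r)$ in~$\cG$ \emph{admissible} if no $h_i$ is a $\Delta$-power and $\tgt(h_i)\neq\src(h_{i+1})$ for all $i<r$. Call it \emph{normal} if moreover $\inf h_i=0$ for all~$i$.

\begin{Lem}\label{Lemnormal}
Every element of~$A$ is in a unique way $[f_1]\cdots[f_r]\Delta^k$, with $r\geq0$, $k\in\ZZ$ and $(f_1,\dots,f_r)$ normal. It lies in~$A^+$ if and only if $k\geq0$. If $(h_1,\dots,h_r)$ is admissible, this expression for $[h_1]\cdots[h_r]$ has $r$ factors and exponent $k=\sum\inf h_i$.
\end{Lem}

\begin{proof}
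In any product of generators we can move $\Delta$-powers to the right and merge composable neighbours, until an admissible sequence is left. Let $(h_i)$ be admissible. Write $h_i=f_i\Delta^{k_i}$ with $k_i=\inf h_i$, and put $K_i=k_1+\dots+k_i$. Then
$$[h_1]\cdots[h_r]=[f_1][\Phi^{-K_1}f_2]\cdots[\Phi^{-K_{r-1}}f_r]\,\Delta^{K_r}.$$
The $i$-th factor on the right has target $\Phi^{-K_i}\tgt(h_i)$, and the next one has source $\Phi^{-K_i}\src(h_{i+1})$. So the new sequence is normal. This gives existence, and also the last assertion once uniqueness is known.

For uniqueness we use van der Waerden's method. Let $E$ be the set of tuples $(f_1,\dots,f_r;k)$ with $(f_i)$ normal and $k\in\ZZ$. For an object~$x$, let $E_x$ be the set of tuples $(f_1,\dots,f_r;h)$ with $(f_i)$ normal, $h\in\cG_{\cdot\to x}$, and $\src(h)\neq\tgt(f_r)$ if $r\geq1$. Map $E_x$ to~$E$ as follows: write $h=f\Delta^k$ with $k=\inf h$, append $f$ to the sequence unless it is an identity, and record~$k$. This map is bijective. Its inverse sends $(f_1,\dots,f_r;k)$ to $(f_1,\dots,f_{r-1};f_r\Delta^k)$ if $r\geq1$ and $\tgt(f_r)=\Phi^{-k}x$, and to $(f_1,\dots,f_r;\Delta^k(\Phi^{-k}x))$ otherwise.

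A morphism $g$ from $x$ to~$y$ defines a bijection $E_x\to E_y$ by $h\mapsto hg$, hence a permutation of~$E$. This is compatible with composition, and every $\Delta(x)$ acts by $k\mapsto k+1$. So $A$ acts on~$E$ on the right. For a normal sequence, $[f_1]\cdots[f_r]\Delta^k$ sends $(\emptyset;0)$ to $(f_1,\dots,f_r;k)$, which proves uniqueness. Finally, a morphism of~$\cD$ never decreases~$k$, which gives the description of~$A^+$.
\end{proof}

In particular, $[h]\in A^+$ if and only if $h\in\cD$. Also, $[h]=[h']$ implies $h=h'$ as soon as $h$ is not a $\Delta$-power or $\src(h)=\src(h')$.

\begin{Prop}\label{Propcollapse}
(i) The pair $(A^+,\Delta)$ is a Garside monoid of finite type with group~$A$. Its simple elements are the $[s]$ with $s$ simple in~$\cD$. It is homogeneous if $\cD$ is.\\
(ii) If $f\in\cD$ and $\inf f=0$, the left-divisors of~$[f]$ are the $[f']$ with $f'$ a left-divisor of~$f$.\\
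(iii) Let $p\in\cG$ be a loop at~$x$, none of whose conjugates in~$\cG$ is a $\Delta$-power. If $g\in A$ and $[p]^g=[p']$ for some $p'\in\cG$, then $g=[h]$ for some $h\in\cG_{x\to\cdot}$.
\end{Prop}

\begin{proof}
(i) Write $g\leq g'$ if $g^{-1}g'\in A^+$. Conjugation by~$\Delta^{\pm1}$ preserves~$A^+$, so right multiplication by~$\Delta^{\pm1}$ preserves this relation. Let $g=[f_1]\cdots[f_r]\Delta^k$ be in normal form. Lemma~\ref{Lemnormal}, applied to $(f_r^{-1},\dots,f_1^{-1})$, shows that
$$g\leq\Delta^n\iff k+\textstyle\sum\sup f_i\leq n.$$
Here each $\sup f_i$ is at least~$1$. Taking $n=0$, we see that $A^+$ has no non-trivial invertible element, so $\leq$ is a partial order. Taking $n=1$, we see that $[1,\Delta]$ consists of the $[s]$ with $s$ simple. In general we see that $[1,\Delta^n]$ is finite, and that every element is below some~$\Delta^n$. So all intervals are finite.

Let $s$ be a proper simple morphism, and let $g=[f_1]\cdots[f_r]$ be in normal form with $r\geq1$. We claim that
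\begin{equation}\label{eqdivide}
[s]\leq g\iff \src(s)=\src(f_1)\ \text{ and }\ s\leq f_1.
\end{equation}
If the sources differ, then $(s^{-1},f_1,\dots,f_r)$ is admissible, and $[s]^{-1}g$ has exponent $\inf s^{-1}=-1$. If they agree, then $[s]^{-1}g=[s^{-1}f_1][f_2]\cdots[f_r]$ has exponent $\inf(s^{-1}f_1)$, whether or not $s^{-1}f_1$ is a $\Delta$-power. This proves~\eqref{eqdivide}.

An element with positive exponent is a multiple of~$\Delta$. So by~\eqref{eqdivide}, for proper simple morphisms $s$ and~$t$, the elements $[s]$ and $[t]$ have a join. It is $[s\vee t]$ if $s$ and $t$ have the same source, and $\Delta$ otherwise. In both cases the two complements are again in~$[1,\Delta]$. The usual grid argument, based on the formula $ab\vee c=a\bigl(b\vee a^{-1}(a\vee c)\bigr)$, now gives a join for any two products of elements of~$[1,\Delta]$. By left translation, any two elements of~$A$ have a join. They also have a lower bound, and hence a meet, because intervals are finite. So $A$, with right multiplication by~$\Delta$, is a Garside lattice, and Lemma~\ref{Lemlattice} applies with $\Gamma=L=A$.

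If $\cD$ is homogeneous, its length function~$\ell$ extends to~$\cG$ and is $\Phi$-invariant. By naturality and connectedness, $\ell(\Delta(x))$ does not depend on~$x$. So $\ell$ induces a homomorphism $A\to\ZZ$, and $A^+$ is generated by elements of length~$1$.

(ii) A non-trivial left-divisor of~$[f]$ is a product $[s_1]\cdots[s_m]$ in which the $s_i$ are proper simple morphisms. By~\eqref{eqdivide} we have $s_1\leq f$. The morphism $s_1^{-1}f$ again has infimum~$0$, and we conclude by induction on~$m$. The converse is clear.

(iii) By Lemma~\ref{Lemnormal} we can write $g=[h][h_1]\cdots[h_r]$, where $h\in\cG_{x\to\cdot}$ may be a $\Delta$-power, $(h_1,\dots,h_r)$ is admissible, and $\src(h_1)\neq\tgt(h)$ if $r\geq1$. The sequence $(h_r^{-1},\dots,h_1^{-1},p^h,h_1,\dots,h_r)$ is admissible, so the normal form of~$[p]^g$ has $2r+1$ factors. That of~$[p']$ has at most one. Hence $r=0$.
\end{proof}

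\subsection{Prescribing the parabolic submonoids}
The collapse of $\NN^d\times\cC$ contains one copy of~$\NN^d$ for each object of~$\cC$. We prevent the unwanted copies from being parabolic by giving their Garside elements an extra divisor.

\begin{proof}[Proof of Theorem~\ref{ThB}]
If $\cC$ has a single morphism, take $A^+=\NN^d$. Otherwise write $\cC=\Gamma\backslash L$, where $\xi<\theta\xi$ for all $\xi\in L$. Put $e=(1,\dots,1)\in\ZZ^d$.

\emph{The lattice.} Give $\ZZ^d\times L$ the product order, and call its points \emph{old}. For each old point $(z,\xi)$ with $\Gamma\xi\notin O$, add a \emph{new} point $m=(z,\xi)^*$, and put $m^-=(z,\xi)$ and $m^+=(z+e,\xi)$. For an old point~$m$, put $m^-=m^+=m$. Order the resulting set~$\widehat L$ by
$$m\leq n\iff m=n\ \text{ or }\ m^+\leq n^-.$$
This is a partial order extending that of $\ZZ^d\times L$, and its intervals are finite. Two incomparable points $m,n$ have join $m^+\vee n^+$ and meet $m^-\wedge n^-$, so $\widehat L$ is a lattice.

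Since $\Phi(O)=O$, the map $(z,\xi)\mapsto(z+e,\theta\xi)$ extends to an automorphism~$\hat\theta$ of~$\widehat L$ which sends $(z,\xi)^*$ to $(z+e,\theta\xi)^*$. We have $m^+\leq(\hat\theta m)^-$ for all~$m$, and $n^+\leq\hat\theta^km^-$ for all $m,n$ and large~$k$. So $(\widehat L,\hat\theta)$ is a Garside lattice, with symmetry group $\ZZ^d\times\Gamma$. The quotient~$\cD$ is a Garside category of finite type. Its full subcategory on the old objects is $\NN^d\times\cC$. Let $A$ be the collapse of~$\cD$.

If $\cC$ is homogeneous, there is a function $\rho:L\to\ZZ$ whose differences give the length. When $d=2$, give the point $(z,\xi)$ the height $z_1+z_2+\rho(\xi)$, and give $(z,\xi)^*$ that height plus~$1$. Every covering relation of~$\widehat L$ raises the height by~$1$. So $\cD$ is homogeneous, and so is~$A^+$.

\emph{The parabolic submonoids.} For $p\in\ZZ^d$ and an object~$y$ of~$\cD$, let $p_y$ be the loop at~$y$ represented by the pairs $(m,p+m)$. As $\ZZ^d$ is central in $\ZZ^d\times\Gamma$, we have
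\begin{equation}\label{eqcentral}
(p_y)^h=p_{y'}\qquad\text{for every morphism $h$ of $\cG(\cD)$ from $y$ to $y'$.}
\end{equation}
Since $\xi<\theta\xi$, the loop $p_y$ is not a $\Delta$-power when $p\neq0$.

For $x\in O$, put $A_x^+=\{[p_x]\mid p\in\NN^d\}$. By Lemma~\ref{Lemnormal}, these submonoids are pairwise distinct and isomorphic to~$\NN^d$. Let $\xi$ be a point of the orbit~$x$, and let $p\in\NN^d$. The interval from $(0,\xi)$ to $(p,\xi)$ in~$\widehat L$ consists of the points $(q,\xi)$ with $0\leq q\leq p$, because $x$ lies in~$O$. Also $\inf p_x=0$. By Proposition~\ref{Propcollapse}(ii), the only factorizations of~$[p_x]$ into two elements of~$A^+$ are the $[q_x][(p-q)_x]$. So $A_x^+$ is closed under factors. It is commutative, so the lcm's of two of its elements divide their product, and lie in~$A_x^+$. Hence $A_x^+$ is parabolic. Its Garside element is~$[e_x]$.

\emph{The ribbons.} Let $g$ be a ribbon from~$A_x^+$ to a parabolic submonoid~$Q$. By Proposition~\ref{Proptransverse}(iii), $[e_x]^g$ is simple. By Proposition~\ref{Propcollapse}(i) and~(iii), $g=[h]$ for a morphism~$h$ of~$\cG(\cD)$ from~$x$ to some object~$y$. By~\eqref{eqcentral}, $Q=\{[p_y]\mid p\in\NN^d\}$.

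Suppose that $y\notin O$. Then $e_y$ has a left-divisor~$u$ that joins an old object and a new one. This is seen from $(z,\xi)<(z,\xi)^*<(z+e,\xi)$ if $y$ is old, and from $(z,\xi)^*<(z+e,\xi)<(z+e,\xi)^*$ if $y$ is new. The morphism $u$ is neither a $\Delta$-power nor a loop, so $[u]\notin Q$. This is impossible, since $Q$ is closed under factors. Hence $y\in O$ and $Q=A_y^+$.

Conversely, by~\eqref{eqcentral}, $[h]$ is a ribbon whenever the source and the target of~$h$ lie in~$O$. So $h\mapsto[h]$ is an isomorphism from $\cG(\cD)|_O=\ZZ^d\times\cG(\cC)|_O$ onto a component of~$\RA$. It maps $\NN^d\times\cC|_O$ onto the positive ribbons of this component.

Consider a positive morphism $(p,c)$ with source~$x$. If $p\neq0$, its image is a multiple of~$[p_x]$, so it is not reduced. If $p=0$, it has infimum~$0$ and no left-divisor $q_x$ with $q\neq0$, so its image is reduced by Proposition~\ref{Propcollapse}(ii). Thus the component of~$\RApn$ is~$\cC|_O$. That of~$\RAn$ is the groupoid it generates, which is $\cG(\cC)|_O$ because $\Phi(O)=O$. The assertion on normalizers follows from Theorem~\ref{ThA}(i).
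\end{proof}

\begin{Exe}\label{Exeight}
Let $L$ have points $w_n$, $y_{1,n}$, $y_{2,n}$ for $n\in\ZZ$, with covering relations $w_n<y_{i,n}<w_{n+1}$. Let $\theta$ be the shift $n\mapsto n+1$, and $\Gamma=\langle\theta\rangle$. Take $d=1$, and let $O$ consist of the orbits of $y_{1,0}$ and~$y_{2,0}$. The monoid~$A^+$ has eight atoms $a_i,k_i,l_i$ ($i=1,2$) and $u,v$. They satisfy
$$a_ik_i=k_iuv,\qquad uv\,l_i=l_ia_i,\qquad l_1k_1=l_2k_2,\qquad \Delta=a_ik_il_i=uv\,l_1k_1=v\,l_1k_1u.$$
The elements $k_1l_1$ and $k_1l_2$ are ribbons with source~$\{a_1\}$. Their gcd~$k_1$ conjugates the atom~$a_1$ to~$uv$, so it is not a ribbon. In~$\RAp$ they have two minimal common multiples, which correspond to $y_{1,2}$ and~$y_{2,2}$. So $\RAp$ is not a Garside category, and $A^+$ has no $\nu$-structure.
\end{Exe}

\section{Weak Garside groups}

A weak Garside group acts freely on a Garside lattice, whereas a Garside group acts freely and transitively. We exploit transitivity through one remark: a non-empty invariant subset is the whole lattice.

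\subsection{Virtually abelian Garside groups}

\begin{proof}[Proof of Theorem~\ref{ThD}]
Fix a Garside structure on~$A$, and let $L$ be the lattice $(A,\leq)$. Let $\Lambda$ be a normal subgroup of finite index which is free abelian of finite rank. We write $\Lambda$ additively. For $\lambda\in\Lambda$, $x\in L$ and $g\in A$, we write $\lambda+x$ for the product~$\lambda x$, and $g\cdot\lambda$ for~$g\lambda g^{-1}$. For a finite non-empty subset $F$ of~$\Lambda$, define
$$f_F:L\to L,\qquad f_F(x)=\bigwedge_{\lambda\in F}(\lambda+x).$$
These maps preserve the order. They commute with~$\Lambda$ and with right multiplication by~$\Delta$. They commute with each other, since $f_Ff_{F'}=f_{F+F'}$. Moreover $g\,f_F(x)=f_{g\cdot F}(gx)$.

\emph{Step 1. If $f_F\leq\mathrm{id}$ or $f_F\geq\mathrm{id}$, and $f_F$ has a fixed point, then $f_F=\mathrm{id}$.}
There are finitely many maps~$f_{g\cdot F}$, say $f_1,\dots,f_r$, and each satisfies the same hypotheses. If $y$ is fixed by~$f_j$, any point~$x$ lies between two fixed points $y\Delta^{-N}$ and $y\Delta^N$. So the monotone sequence $(f_j^k(x))_k$ is eventually constant. If $x$ is fixed by $f_1,\dots,f_{j-1}$, the limit is fixed by $f_1,\dots,f_j$. By induction, the $f_j$ have a common fixed point. The set of common fixed points is $A$-invariant, so it is~$L$.

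Taking $F=\{0,\lambda\}$, we see that $x\leq\lambda+x$ holds either for all~$x$ or for none. In the first case we write $\lambda\geq0$. This makes $\Lambda$ a partially ordered group, whose order is induced by that of~$L$ and is preserved by conjugation. If $k\lambda\geq0$ with $k\geq1$, the point $z=\bigwedge_{0\leq j<k}(j\lambda+x)$ satisfies $z\leq\lambda+z$, so $\lambda\geq0$. Hence the order of~$\Lambda$ is the restriction of a vector space order on $V=\Lambda\otimes\QQ$.

\emph{Step 2. The space $V$ is a lattice, and $f_F=\mathrm{id}$ whenever $F$ has infimum~$0$ in~$V$.}
Since $\Lambda$ has finitely many orbits on~$L$, there are $y\in L$, $k\geq1$ and $\mu\in\Lambda$ with $f_F^k(y)=\mu+y$. For $\lambda\in F$ we have $\mu+y\leq k\lambda+y$, so $\mu/k$ is a lower bound of~$F$. Let $v\in V$ be another lower bound, and choose $j\geq1$ with $jv\in\Lambda$. Every sum of $jk$ elements of~$F$ is at least~$jkv$, so
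$$jkv+y\leq f_F^{jk}(y)=j\mu+y.$$
Thus $v\leq\mu/k$, and $\mu/k$ is the infimum of~$F$. It follows that $V$ is a lattice. If this infimum is~$0$, then $f_F\geq\mathrm{id}$ and $f_F^k(y)=y$. So $y$ is fixed by~$f_F$, and Step~1 applies.

\emph{Step 3. The space $V$ is $\QQ^n$ with the product order.}
Call $v$ and $w$ disjoint if $v\wedge w=0$. In a vector lattice, pairwise disjoint non-zero elements are linearly independent, and their sum is their join. Choose such a family $e_1,\dots,e_n$ with $n$ maximal. Let $V_i$ be the subspace of those~$v$ with $-ke_i\leq v\leq ke_i$ for some~$k$. If some $v\in V_i$ were not comparable with~$0$, we could replace $e_i$ by the two elements $v\vee0$ and $(-v)\vee0$. So $V_i$ is totally ordered. By the chain condition, the intervals of $\Lambda\cap V_i$ are finite, so this group is infinite cyclic. Hence $V_i=\QQ e_i$, and we may assume that $e_i$ generates $\Lambda\cap V_i$.

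Let $v\geq0$. By the chain condition there is an integer $k\geq1$ with $ke_i\not\leq v$. Then $v\wedge ke_i=c_ie_i$ with $0\leq c_i<k$. So $v-c_ie_i$ is disjoint from $(k-c_i)e_i$, and hence from~$e_i$. The element $v-\sum c_ie_i=v-\bigvee c_ie_i$ is therefore disjoint from every~$e_i$, and it is zero by maximality. So the $e_i$ form a basis which spans the positive cone. They are the primitive vectors of~$\Lambda$ on the extremal rays of this cone, so $A$ permutes them.

\emph{Step 4. The lattice $L$ is a product $L_1\times\dots\times L_n$.}
Put $e=\sum e_j$ and $\hat e_i=e-e_i$. Write $x\leq_iy$ if $x\leq N\hat e_i+y$ for large~$N$. This is a preorder on~$L$; let $L_i$ be the associated ordered set. The natural map $L\to\prod L_i$ preserves the order. The set $F=\{N\hat e_1,\dots,N\hat e_n\}$ has infimum~$0$. So if $x\leq_iy$ for all~$i$, then $x\leq f_F(y)=y$ for large~$N$, by Step~2. Thus the map is an order embedding.

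For any $x,y\in L$ we have $x\leq Ne+y$ for large~$N$. Indeed, $x\leq\Delta^ky$ for some~$k$ with $\Delta^k\in\Lambda$, and $\Delta^k\leq Ne$ for large~$N$. Given $x_1,\dots,x_n\in L$, choose $N\geq 0$ with $x_i\leq Ne+x_j$ for all $i,j$, and put $x=\bigwedge_j(N\hat e_j+x_j)$. Clearly $x\leq_ix_i$. Since $\hat e_i+\hat e_j\geq e$ for $j\neq i$, we also have $x_i\leq N\hat e_i+x$. So $x$ and $x_i$ have the same image in~$L_i$ for each~$i$, and the map is onto. In particular each $L_i$ is a lattice. If $g\cdot e_i=e_j$, then $g$ induces an isomorphism from $L_i$ to~$L_j$.

\emph{Step 5. Each $L_i$ is isomorphic to~$\ZZ$.}
Let $B$ be the group of automorphisms of~$L_i$ induced by the centralizer of~$e_i$ in~$A$, and let $\Omega$ be an orbit of~$B$. If $e_j=g\cdot e_i$ for some~$g$, put $\Omega_j=g\Omega\subseteq L_j$; this does not depend on~$g$. For the other indices put $\Omega_j=L_j$. The set $\prod\Omega_j$ is non-empty and $A$-invariant, so it is~$L$. Hence $B$ is transitive on~$L_i$.

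The $e_j$ with $j\neq i$ act trivially on~$L_i$. The element $e_i$ induces some $\tau\in B$, and $x<\tau x$ for all $x\in L_i$, because $e_i\not\leq N\hat e_i$. So $\langle\tau\rangle$ is infinite cyclic, central and of finite index in~$B$. The transfer $B\to\langle\tau\rangle$ therefore has a finite kernel~$K$. The group $K$ fixes the meet of any of its orbits. Being normal in the transitive group~$B$, it fixes every point, so it is trivial. Thus $B=\langle\sigma\rangle$, with $\tau=\sigma^k$ and $k\geq1$. The point $z=\bigwedge_{0\leq j<k}\sigma^jx$ satisfies $z\leq\sigma z$, and the inequality is strict since $z<\tau z$. By transitivity, $L_i$ is the chain $\{\sigma^jz\mid j\in\ZZ\}$.

So $L\cong\ZZ^n$, and $A$ acts on it simply transitively, through $\ZZ^n\rtimes\mathfrak{S}_n$. Thus $A$ is of $I$-type. We recall from~\cite{ESS} why it is solvable. It contains $N\ZZ^n$ for some $N\geq1$, and $A/N\ZZ^n$ acts simply transitively on $(\ZZ/N)^n$ by affine maps. For each prime~$p$, the elements that send~$0$ into the Hall $p'$-subgroup of $(\ZZ/N)^n$ form a Hall $p'$-subgroup of $A/N\ZZ^n$. By P.~Hall's theorem, a finite group with a Hall $p'$-subgroup for every~$p$ is solvable.
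\end{proof}

\subsection{A ribbon groupoid that is not a Garside groupoid}
By contrast, virtually abelian weak Garside groups can have any finite quotient. The next lemma is a variant of the theorem of Auslander and Kuranishi~\cite{AK} on holonomy groups of flat manifolds.

\begin{Lem}\label{Lemflat}
Let $F$ be a finite group of order $m\geq2$. For some~$n$ there is a subgroup~$\Gamma$ of $\ZZ^n\rtimes\mathfrak{S}_n$ which contains $m\ZZ^n$, acts freely on~$\ZZ^n$, and satisfies $\Gamma/m\ZZ^n\cong F$.
\end{Lem}

\begin{proof}
For each $c\neq1$ in~$F$, induce to~$F$ a faithful one-dimensional character of~$\langle c\rangle$. The direct sum is a representation by monomial matrices whose non-zero entries are $m$-th roots of unity. In it, each $c\neq1$ has a diagonal entry different from $0$ and~$1$. This gives an embedding of~$F$ into $(\ZZ/m)^n\rtimes\mathfrak{S}_n$ in which each $c\neq1$ adds a non-zero constant to some coordinate. So $F$ acts freely on $(\ZZ/m)^n$. Take for~$\Gamma$ the preimage of~$F$ in $\ZZ^n\rtimes\mathfrak{S}_n$.
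\end{proof}

From now on, $\Gamma$ is the group given by the lemma when $F$ is the alternating group of degree~$5$. The translation~$\tau$ by $(m,\dots,m)$ is central in~$\Gamma$. So $\Gamma$ is a symmetry group of the Garside lattice $(\ZZ^n,\tau)$, with finitely many orbits, and it is a weak Garside group of finite type. But the groups $\ZZ^d\times\Gamma$, $d\geq0$, are finitely generated, virtually abelian and not solvable. By Theorem~\ref{ThD}, none of them is a Garside group.

\begin{proof}[Proof of Theorem~\ref{ThC}]
The Garside category $\cC=\Gamma\backslash\ZZ^n$, with $\theta=\tau$, is homogeneous and of finite type. Since $\tau\in\Gamma$, the automorphism~$\Phi$ fixes every object. Apply Theorem~\ref{ThB} with $d=2$ and with $O$ a single object. Then $\RA$ and $\RAn$ each have a connected component with one object, whose group is $\ZZ^2\times\Gamma$ and~$\Gamma$, respectively. A connected component of a Garside groupoid is a Garside groupoid, so a component with one object is a Garside group. Hence neither $\RA$ nor $\RAn$ is a Garside groupoid.
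\end{proof}

We end with the question of Bessis. An element is \emph{periodic} if one of its non-zero powers is a power of~$\Delta$. He showed in~\cite{Bes} that centralizers of periodic elements are weak Garside groups, and asked whether they are Garside groups.

\begin{Cor}\label{CorBessis}
There is a Garside group of finite type with an element~$\rho$ such that $\rho^2=\Delta$ and the centralizer of~$\rho$ is not a Garside group.
\end{Cor}

\begin{proof}
Let $\cD=\Gamma\backslash\ZZ^n$, this time with $\theta=\tau^2$, and let $A$ be its collapse. For an object~$x$, let $\tau_x$ be the loop at~$x$ represented by the pairs $(\xi,\tau\xi)$. It is not a $\Delta$-power, and every morphism from $x$ to~$y$ conjugates $\tau_x$ to~$\tau_y$. Fix $x$ and put $\rho=[\tau_x]$, so that $\rho^2=\Delta$. By Proposition~\ref{Propcollapse}(iii), an element that commutes with~$\rho$ has the form~$[h]$, with $h$ a morphism from $x$ to some~$y$. Such an element commutes with~$\rho$ if and only if $[\tau_y]=[\tau_x]$, that is, $y=x$. So the centralizer of~$\rho$ is isomorphic to~$\Gamma$.
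\end{proof}

\end{document}
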